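\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathcal C}
\def\hh{\mathcal H}
\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\ff{{\mathbb F}}
\def\ovk{\overline{K}}
\def\ovt{\overline{T}}
\def\ovp{\overline{P}}

\begin{document}

\title[Invariable generation by a Sylow and a cyclic subgroup]{A short proof of invariable generation by a Sylow subgroup and a cyclic subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guralnick, Shareshian and Woodroofe proved that a Sylow subgroup and a cyclic subgroup suffice to generate any finite simple group invariably. We give a simpler proof. The groups of Lie type are handled by one geometric argument, with no primitive prime divisors and no division into families.
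\end{abstract}

\maketitle

\section{Introduction}

Two subsets of a group $G$ {\it generate $G$ invariably} if they generate $G$ whenever each is replaced by an arbitrary conjugate. In particular, a Sylow $p$-subgroup and an element $x$ generate a finite group $G$ invariably exactly when $\langle P,x\rangle=G$ for every Sylow $p$-subgroup $P$. Our purpose is to simplify the proof of the following theorem of Guralnick, Shareshian and Woodroofe \cite{GSW}. Like the original, our proof uses the Classification.

\begin{theorem} \label{main}
Each finite simple group $G$ has a Sylow subgroup and a cyclic subgroup that together generate $G$ invariably.
\end{theorem}

The motivation comes from topology. Let $\C(G)$ be the poset of cosets of proper subgroups of a finite group $G$, ordered by inclusion, and let $\Delta\C(G)$ be the simplicial complex of its chains. Brown \cite{Brown} asked whether this complex can be contractible, and Shareshian and Woodroofe \cite{SW} showed that it cannot. Theorem~\ref{main} leads to a stronger statement, also from \cite{GSW}.

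\begin{theorem} \label{coset}
For every finite group $G$, some reduced rational homology group of $\Delta\C(G)$ is nonzero.
\end{theorem}

The proof of Theorem~\ref{main} in \cite{GSW}, like the earlier work of Damian and Lucchini \cite{DL} on Sylow $2$-subgroups, looks mainly for elements of prime order. For groups of Lie type it uses Zsigmondy's Theorem and the orders of the parabolic subgroups in seventeen families. It then treats separately $L_2(p)$ for Mersenne primes $p$, along with $G_2(2)'$, $L_6(2)$, $U_4(2)$, $Sp_6(2)$ and $\Omega_8^+(2)$. For alternating groups it uses Bertrand's Postulate and inspects three small degrees. Six sporadic groups receive arguments about their conjugacy classes or element orders. All of these steps can be avoided. We prove the next three propositions.

\begin{proposition} \label{alternating}
If $n\geq 5$, then a Sylow $2$- or $3$-subgroup and a suitable element generate $A_n$ invariably.
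\end{proposition}

\begin{proposition} \label{sporadic}
Let $S$ be a sporadic simple group or the Tits group ${}^2F_4(2)'$, and let $r$ be the largest prime dividing $|S|$. Set $p=3$ if $S$ is $McL$, $Co_1$, $Fi_{23}$ or $Th$, and $p=2$ otherwise. Then a Sylow $p$-subgroup and any element of order $r$ generate $S$ invariably.
\end{proposition}

\begin{proposition} \label{Lietype}
Let $\ovk$ be a simply connected simple algebraic group over $\overline{\ff_p}$, and let $\sigma$ be a Steinberg endomorphism of $\ovk$. Then a Sylow $p$-subgroup and a suitable element generate the fixed-point group $K=\ovk^\sigma$ invariably.
\end{proposition}

By the Classification, a nonabelian finite simple group is alternating, sporadic, the Tits group, or $K/Z(K)$ for some $K$ as above. (The groups $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ occur as $A_6$, $U_3(3)$ and $L_2(8)$.) The property in Theorem~\ref{main} passes to quotients and is obvious for groups of prime order. So the three propositions imply Theorem~\ref{main}.

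The main simplification is in Proposition~\ref{Lietype}. As in \cite{GSW}, a lemma of Tits reduces the problem to finding an element in no proper parabolic subgroup. We obtain this element from the fixed point of an expanding map of a Euclidean simplex. The setting is that of the Brauer complex of Humphreys and Deriziotis, which relates such fixed points to semisimple classes and maximal tori (see \cite{Der}, \cite[Section 3.8]{Car85} and \cite{Car03}). The step that we have not found elsewhere is the extremal choice of the map in Lemma~\ref{alcove}. A closely related problem, that of finding a character in general position on an anisotropic torus, was solved for classical groups one type at a time by Kret \cite{Kret}.

The propositions are proved in Sections \ref{sec.alt}, \ref{sec.spor} and \ref{sec.Lie}. For completeness we deduce Theorem~\ref{coset} in Section~\ref{sec.coset}, and Section~\ref{sec.final} contains some closing remarks.

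\section{Alternating groups} \label{sec.alt}

We need only the elementary fact that a primitive subgroup of $S_n$ containing a $3$-cycle contains $A_n$ (see \cite[Theorem 3.3A]{DM}). Choose a prime $p$ and an element $x\in A_n$ as follows.
\begin{enumerate}
\item[(a)] If $3\mid n$, then $p=3$ and $x$ is a cycle of odd length $n-1$ or $n-2$.
\item[(b)] If $3\nmid n$ and $n$ is odd, then $p=3$ and $x$ is an $n$-cycle.
\item[(c)] If $3\nmid n$ and $n$ is even, then $p=2$ and $x$ has cycle type $(3,n-3)$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{alternating}]
Let $P$ be any Sylow $p$-subgroup of $A_n$, and put $H=\langle P,x\rangle$. In (a) and (b), Sylow's Theorem shows that $P$ contains $\lfloor n/3\rfloor$ disjoint $3$-cycles. In (c), $x^{n-3}$ is a $3$-cycle. It remains to see that $H$ is primitive.

If $p\mid n$, then $P$ fixes no point, so its orbits have lengths divisible by $p$. Thus in (a) every $P$-orbit meets the long cycle of $x$, and in (c) neither of the two cycles of $x$ is $P$-invariant. So $H$ is transitive in these cases, as it clearly is in (b).

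Suppose that $H$ preserves a system of blocks of size $b$, with $1<b<n$. A permutation that moves a block moves at least four points. Hence the support of each $3$-cycle in $H$ lies in one block, and $b\geq 3$. In (a), a block containing a fixed point of $x$ is $x$-invariant, so it contains the long cycle, and $b>n/2$. In (b), we have $3\nmid b$, so every block contains one of the at most two points missed by the disjoint $3$-cycles above. There are then exactly two blocks, although $n$ is odd. In (c), the block containing the support of $x^{n-3}$ is $x$-invariant, so $b=3$, although $3\nmid n$. Each case is impossible.
\end{proof}

\section{Sporadic groups} \label{sec.spor}

One comparison of orders settles all of these groups. The maximal subgroups are listed in \cite{Atlas}, with the corrections and additions surveyed in \cite{Wilson} and, for the Monster, in \cite{DLP}. Table~\ref{tab} records the isomorphism types of those whose order is divisible by $r$. We write $m_p$ for the $p$-part of an integer $m$.

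\begin{proof}[Proof of Proposition~\ref{sporadic}]
In each row of Table~\ref{tab}, every listed $M$ satisfies $|M|_p<|S|_p$. So no maximal subgroup contains both an element of order $r$ and a Sylow $p$-subgroup.
\end{proof}

\begin{table}[ht]
\caption{\label{tab}Maximal subgroups $M$ of $S$ with order divisible by $r$}
\small
\begin{tabular}{lrlll}
\toprule
$S$ & $r$ & $M$ & $\max|M|_p$ & $|S|_p$\\
\midrule
$M_{11}$ & 11 & $L_2(11)$ & $2^2$ & $2^4$\\
$M_{12}$ & 11 & $M_{11}$, $L_2(11)$ & $2^4$ & $2^6$\\
$M_{22}$ & 11 & $L_2(11)$ & $2^2$ & $2^7$\\
$M_{23}$ & 23 & $23{:}11$ & $1$ & $2^7$\\
$M_{24}$ & 23 & $M_{23}$, $L_2(23)$ & $2^7$ & $2^{10}$\\
$J_1$ & 19 & $19{:}6$ & $2$ & $2^3$\\
$J_2$ & 7 & $U_3(3)$, $L_3(2){:}2$ & $2^5$ & $2^7$\\
$J_3$ & 19 & $L_2(19)$ & $2^2$ & $2^7$\\
$J_4$ & 43 & $43{:}14$ & $2$ & $2^{21}$\\
$HS$ & 11 & $M_{22}$, $M_{11}$ & $2^7$ & $2^9$\\
$Suz$ & 13 & $G_2(4)$, $L_3(3){:}2$, $L_2(25)$ & $2^{12}$ & $2^{13}$\\
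$Co_2$ & 23 & $M_{23}$ & $2^7$ & $2^{18}$\\
$Co_3$ & 23 & $M_{23}$ & $2^7$ & $2^{10}$\\
$He$ & 17 & $Sp_4(4){:}2$ & $2^9$ & $2^{10}$\\
$Ru$ & 29 & $L_2(29)$ & $2^2$ & $2^{14}$\\
$ON$ & 31 & $L_2(31)$ & $2^5$ & $2^9$\\
$Fi_{22}$ & 13 & $\Omega_7(3)$, ${}^2F_4(2)'$ & $2^{11}$ & $2^{17}$\\
$Fi_{24}'$ & 29 & $29{:}14$ & $2$ & $2^{21}$\\
$HN$ & 19 & $U_3(8){:}3$ & $2^9$ & $2^{14}$\\
$Ly$ & 67 & $67{:}22$ & $2$ & $2^8$\\
$\mathbb B$ & 47 & $47{:}23$ & $1$ & $2^{41}$\\
$\mathbb M$ & 71 & $L_2(71)$ & $2^3$ & $2^{46}$\\
${}^2F_4(2)'$ & 13 & $L_3(3){:}2$, $L_2(25)$ & $2^5$ & $2^{11}$\\
\midrule
$McL$ & 11 & $M_{22}$, $M_{11}$ & $3^2$ & $3^6$\\
$Co_1$ & 23 & $Co_2$, $Co_3$, $2^{11}{:}M_{24}$ & $3^7$ & $3^9$\\
$Fi_{23}$ & 23 & $2^{11}.M_{23}$, $L_2(23)$ & $3^2$ & $3^{13}$\\
$Th$ & 31 & $2^5.L_5(2)$, $31{:}15$ & $3^2$ & $3^{10}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Groups of Lie type} \label{sec.Lie}

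Let $\ovk$, $\sigma$ and $K$ be as in Proposition~\ref{Lietype}. Thus $\sigma$ is an endomorphism of $\ovk$, some power of which is a Frobenius map; the Suzuki and Ree groups are included. The facts about these groups that we quote are in \cite[Chapters 14 and 21--26]{MT}.

The split $BN$-pair of $K$ provides a Sylow $p$-subgroup $U$ and subgroups $H\unlhd N$ such that $H$ normalizes $U$ and $K=UNU$. Every subgroup containing $UH$ has the form $\ovp^\sigma$ for a $\sigma$-stable parabolic subgroup $\ovp$ of $\ovk$. Since $\ovk$ is simply connected, the conjugates of $U$ generate $K$. From these facts one gets the following well-known lemma (see \cite[1.6]{Seitz}).

\begin{lemma}[Tits] \label{tits}
A proper subgroup $X$ of $K$ that contains a Sylow $p$-subgroup lies in a proper $\sigma$-stable parabolic subgroup of $\ovk$.
\end{lemma}

\begin{proof}
We may assume that $U\leq X$, so that $X=\langle U,X\cap N\rangle$. The subgroup $X_0=\langle U^n:n\in X\cap N\rangle$ of $X$ contains $U$, and it is normalized by $X\cap N$ and by $H$. So it is normal in $\langle X,H\rangle$. No proper normal subgroup of $K$ contains $U$, hence $\langle X,H\rangle$ is a proper subgroup containing $UH$.
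\end{proof}

It therefore suffices to find an element of $K$ in no proper $\sigma$-stable parabolic subgroup.

\subsection{An example - $SL_2(q)$}
This example is only a guide to what follows. Think of a pair of eigenvalues $\zeta^{\pm1}$ as $e^{\pm\pi i y}$ with $y\in\rr$. Central elements correspond to integers $y$, and the Frobenius map to $y\mapsto qy$. Following this map by the reflection in $1$ gives $\psi(y)=2-qy$, which stretches the interval $(0,1)$ over itself and reverses direction. Its fixed point $2/(q+1)$ is not an integer. It corresponds to an element of order $q+1$, which has no eigenvector over $\ff_q$. In general the interval becomes an alcove, and reversing direction becomes preserving no direction.

\subsection{A lemma on alcoves}
Let $V$ be a Euclidean space, and let $\Phi\subset V^*$ be an irreducible root system with Weyl group $W$. Let $\hh$ be the set of hyperplanes $\{y:\alpha(y)=j\}$ with $\alpha\in\Phi$ and $j\in\zz$. The components of their complement are the {\it alcoves}. We recall the following from \cite[Chapter 4]{Hum}.

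The reflections in the members of $\hh$ generate the affine Weyl group $W_a$. It consists of the maps $y\mapsto wy+\lambda$ with $w\in W$ and $\lambda$ in the coroot lattice. It preserves $\hh$ and is transitive on alcoves. Fix an alcove $A$. It is an open simplex, with walls $\Pi_0,\dots,\Pi_\ell$ and inward unit normals $n_0,\dots,n_\ell$. If $s_i$ is the reflection in $\Pi_i$, then $\Pi_i$ is the only member of $\hh$ separating $A$ from $s_iA$. The $n_i$ span $V$ and satisfy $(n_i,n_j)\leq 0$ for $i\neq j$. They cannot be split into two nonempty mutually orthogonal sets, since the affine Coxeter graph is connected.

\begin{lemma} \label{alcove}
Let $f$ be $q$ times an orthogonal map of $V$, where $q>1$ is real. Assume that $f$ sends members of $\hh$ to members of $\hh$. Then there is $g\in W_a$ such that, if $qc$ denotes the linear part of $\psi=gf$, then
\begin{enumerate}
\item the orthogonal map $c$ fixes no nonzero vector, and
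\item $\psi$ fixes a point $v$ that lies on no member of $\hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\psi=gf$ {\it admissible} if $A\subseteq\psi(A)$. The simplex $f(A)$ has its walls in $\hh$, so it contains an alcove. By transitivity, admissible maps exist. Choose one for which the fixed space $E$ of $c$ has least dimension, and put
$$
I=\{i: n_i\notin E^\perp\}.
$$

Let $i\in I$, and let $\bar s_i$ be the linear part of $s_i$. If $\bar s_icy=y$, then $cy-y=\bar s_iy-y$. The left side lies in $E^\perp$ and the right side in $\rr n_i$, so both are zero. Thus the fixed space of $\bar s_ic$ lies in $E\cap n_i^\perp$, which is smaller than $E$. (This is a classical property of reflections; compare \cite[Lemma 2]{Car72}.) By minimality $s_i\psi$ is not admissible, that is, $s_iA\not\subseteq\psi(A)$. So some wall of $\psi(A)$ separates $A$ from $s_iA$, and we conclude that
\begin{equation} \label{wall}
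\text{$\Pi_i$ is a wall of $\psi(A)$ with inward normal $n_i$, for each $i\in I$.}
\end{equation}

The inward unit normals of $\psi(A)$ are the $cn_j$. Since $c$ preserves $E^\perp$, it follows from (\ref{wall}) that $c^{-1}$ permutes $\{n_i:i\in I\}$. Hence $\sum_{i\in I}n_i\in E$. For $j\notin I$ we get $\sum_{i\in I}(n_i,n_j)=0$, and as no term is positive, every term is zero. By connectedness, $I$ is either empty or $\{0,\dots,\ell\}$. In the second case (\ref{wall}) gives $\psi(A)=A$, contrary to $q>1$. So $I$ is empty and $E=0$, which proves (1).

As $q>1$, the map $1-qc$ is invertible, so $\psi$ has a fixed point $v$. Then $\psi$ permutes the finitely many $\Pi\in\hh$ that contain $v$. For each such $\Pi$, let $n_\Pi$ be the unit normal pointing to the side containing $A$. Since $A\subseteq\psi(A)$, we have $cn_\Pi=n_{\psi(\Pi)}$. So $c$ fixes the sum of the $n_\Pi$, and this sum is zero by (1). But $(n_\Pi,a-v)>0$ for all $a\in A$ and all such $\Pi$. Hence there is no such $\Pi$, which proves (2).
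\end{proof}

\subsection{The general case}
Let $\ovt$ be a $\sigma$-stable maximal torus of $\ovk$, with root system $\Phi$, root subgroups $U_\alpha$, Weyl group $W$ and cocharacter lattice $Y$. Give $V=Y\otimes\rr$ a $W$-invariant inner product, and let $f$ be the linear map of $V$ with $f\gamma=\sigma\circ\gamma$ for $\gamma\in Y$. For any such torus, $f$ is $q$ times an orthogonal map for some real $q>1$, and some power of $f$ is multiplication by a power of $p$. Moreover, there are a permutation $\alpha\mapsto\alpha'$ of $\Phi$ and positive integers $q_\alpha$ such that
\begin{equation} \label{roots}
\sigma(U_\alpha)=U_{\alpha'}\qquad\text{and}\qquad \alpha'\circ f=q_\alpha\alpha .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Lietype}]
By (\ref{roots}), $f$ sends the hyperplane $\alpha=j$ to the hyperplane $\alpha'=q_\alpha j$. So Lemma~\ref{alcove} applies. It gives $w\in W$, $\lambda\in Y$ and $v\in V$ with $wfv+\lambda=v$, such that $c=q^{-1}wf$ fixes no nonzero vector and $\alpha(v)\notin\zz$ for all $\alpha\in\Phi$.

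By the Lang--Steinberg Theorem, there is $h\in\ovk$ such that $h^{-1}\sigma(h)$ normalizes $\ovt$ and represents $w$. The torus $h\ovt h^{-1}$ is $\sigma$-stable. When it is identified with $\ovt$ by conjugation, $\sigma$ acts on its cocharacters as $wf$. Replacing $\ovt$ by this torus, we may assume that
$$
f=qc\qquad\text{and}\qquad (1-f)v=\lambda .
$$

Put $d=|\det(1-f)|$. As $f$ is nilpotent on $Y/pY$, the integer $d$ is prime to $p$. Cramer's Rule shows that $\gamma=dv$ lies in $Y$. Take $\zeta\in\overline{\ff_p}$ of multiplicative order $d$, and set
$$
x=\gamma(\zeta)\in\ovt .
$$
Since $f\gamma=\gamma-d\lambda$, we have $\sigma(x)=x$, so $x\in K$. Also $\alpha(x)=\zeta^{d\alpha(v)}\neq1$ for every root $\alpha$. The connected centralizer of $x$ is generated by $\ovt$ and the $U_\alpha$ with $\alpha(x)=1$, so it equals $\ovt$. Thus $\ovt$ is the only maximal torus of $\ovk$ containing $x$.

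Suppose that $x$ lies in a proper $\sigma$-stable parabolic subgroup $\ovp$. Being semisimple, $x$ lies in a maximal torus of $\ovp$, which is also maximal in $\ovk$. Hence $\ovt\leq\ovp$. The roots of the unipotent radical of $\ovp$ form a nonempty subset $\Psi$ of a positive system, and $\alpha\mapsto\alpha'$ permutes $\Psi$. Let $u_\alpha$ be the unit vector in the direction of the coroot $\alpha^\vee$. By (\ref{roots}) we have $cu_\alpha=u_{\alpha'}$, so $c$ fixes $\sum_{\alpha\in\Psi}u_\alpha$. This sum is nonzero, because its terms lie in an open half-space. This contradicts the choice of $c$.

By Lemma~\ref{tits}, $\langle P,x\rangle=K$ for every Sylow $p$-subgroup $P$ of $K$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Proof of Theorem~\ref{coset}} \label{sec.coset}

This section condenses the deduction in \cite{GSW}, which builds on \cite{SW}. Its last step is an argument of Oliver \cite{Oliver}. Call a complex {\it acyclic} if all of its reduced rational homology vanishes. The complex of the empty poset has homology in degree $-1$, so the theorem holds when $G=1$.

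Otherwise, let $N$ be a minimal normal subgroup of $G$, and put
$$
\C(G,N)=\{Hg\in\C(G):HN=G\}.
$$
Brown \cite{Brown} proved that $\Delta\C(G)$ is homotopy equivalent to the join of $\Delta\C(G/N)$ and $\Delta\C(G,N)$. By the K\"unneth formula for joins and induction on $|G|$, it suffices to show that $\Delta\C(G,N)$ is not acyclic.

Assume first that $N$ is abelian. If $H<G$ and $HN=G$, then $H\cap N$ is normal in $G$, hence trivial. So $\C(G,N)$ is an antichain whose size is a multiple of $|N|$, and its complex is not acyclic.

Assume now that $N=L^t$ with $L$ nonabelian simple. By Theorem~\ref{main}, some Sylow $p$-subgroup and some $y\in L$ generate $L$ invariably. Here $p$ divides $|L|$, as $L$ is not cyclic. Let $x=(y,\dots,y)$, and let $P$ be any Sylow $p$-subgroup of $N$. Then $\langle P,x\rangle$ projects onto each factor. It therefore meets each factor in a normal subgroup, which is nontrivial since $P$ meets that factor nontrivially. Hence $\langle P,x\rangle=N$.

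Let $x$ act on $\C(G,N)$ by left multiplication and $P$ by right multiplication. These actions commute. If both fix $Hg$, then $H$ contains $x$ and the Sylow subgroup $gPg^{-1}$ of $N$. This forces $N\leq H$ and so $H=G$, which is excluded. Thus $P$ fixes no element, and hence no nonempty chain, of the poset $\mathcal Q$ of cosets fixed by $x$. It follows that $p$ divides the Euler characteristic $\chi(\Delta\mathcal Q)$. By the Hopf trace formula, $\chi(\Delta\mathcal Q)$ is the Lefschetz number of $x$ on $\Delta\C(G,N)$. That number would be $1$ if the complex were acyclic. \qed

\section{Final comments} \label{sec.final}

The paper \cite{GSW} proves more than Theorem~\ref{main} for each family, by controlling the orders of the generators. For example, in all but four simple groups of Lie type it pairs a Sylow subgroup in the defining characteristic with an element of prime order. We do not recover these refinements, and Theorems \ref{main} and \ref{coset} do not need them. On the other hand, Proposition~\ref{Lietype} has no exceptions: it covers the four groups just mentioned, and also nonsimple groups such as $SU_3(2)$ and $G_2(2)$.

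Apart from the Classification itself, the only tabulated information that remains is the list of maximal subgroups used in Section~\ref{sec.spor}. It would be interesting to have a conceptual argument for the sporadic groups as well.

\end{document}
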